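\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\PP{\mathbb{P}}\def\OO{\mathbb{O}}\def\GG{\mathbb{G}}
\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\FF{\mathbb{F}}
\def\cA{{\mathcal A}}\def\cF{{\mathcal F}}\def\cO{{\mathcal O}}\def\cR{{\mathcal R}}
\def\CH{\mathrm{CH}}\def\Gr{\mathrm{Gr}}\def\res{\mathrm{res}}

\title{The Cayley Grassmannian of an octonion algebra:\\ integral Chow ring and motive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Manivel described the orbits and the cohomology of the variety of four dimensional subalgebras of the complex octonions. We treat every octonion algebra over every field, with integer coefficients. We determine the Chow ring, the $G_2$-equivariant Chow ring and the Chow motive. For a division algebra the Chow ring is generated by three Chern classes and its torsion subgroup is $(\ZZ/2)^4$. The motive is the sum of seven Tate motives and four Rost motives.
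\end{abstract}

\section{Introduction}

An octonion algebra $O$ over a field is either split or a division algebra. Its four dimensional unital subalgebras $A$ form a closed subscheme $CG(O)$ of the Grassmannian of three dimensional subspaces of $O/\langle 1\rangle$, called the Cayley Grassmannian. Over the complex numbers, Manivel \cite{man} proved that it is a smooth spherical $G_2$-variety of dimension eight with three orbits. He computed its Schubert calculus and showed that its rational cohomology ring is
\begin{equation}\label{rat}
\QQ[a,b]/\langle a^5-5a^3b+6ab^2,\ 16b^3-27a^2b^2+9a^4b\rangle .
\end{equation}

Our purpose is to remove the restrictions on the field, on the algebra and on the coefficients. The geometric statement survives unchanged, even in characteristics two and three.

\begin{theorem}\label{geom}
For an octonion algebra $O$ over any scheme, $CG(O)$ is smooth and projective, with geometrically irreducible fibers of dimension eight. Each geometric fiber is a spherical $G_2$-variety with three orbits, of dimensions $8$, $7$ and $5$.
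\end{theorem}

The Chow ring, on the other hand, detects whether $O$ is split. Let $U$ be the tautological bundle, with fiber $A/\langle 1\rangle$. Let $a,b,c$ be the Chern classes of $U^*$, and put
$$\theta=a^3-3ab+4c.$$
Here is our main result.

\begin{theorem}\label{main}
Let $O$ be an octonion algebra over any field.
\begin{enumerate}
\item If $O$ is a division algebra, $\CH^*(CG(O))$ is the quotient of $\ZZ[a,b,c]$ by the relations
\begin{gather*}
2\theta=(a^2+b)\theta=(a^3+c)\theta=0,\\
c(a^2-2b)=c(b^2-2ac)=0,\qquad b(a^2-b)^2=(ab-c)^2 .
\end{gather*}
Its torsion subgroup is $(\ZZ/2)^4$, with basis $\theta, a\theta, a^2\theta, a^3\theta$.
\item If $O$ is split, $\CH^*(CG(O))$ is the subring of \eqref{rat} generated by $a$, $b$,
$$c=a(3b-a^2)/4\quad\mbox{and}\quad m=b^2-a(ab-c)/2.$$
\end{enumerate}
\end{theorem}

It was observed in \cite{man} that the classes restricted from the Grassmannian form a lattice of index $16$. The theorem gives this lattice a meaning: for any division algebra, it consists exactly of the classes defined over the ground field.

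We deduce Theorem \ref{main} from its universal version, in which characteristic two is exceptional. Let $\OO$ be the split algebra, $G$ its automorphism group, and $d_i$ the Chern classes of the $G$-module $\OO$. Put
$$\rho=3b-a^2,\quad y=2\rho-d_2,\quad z=\rho^2-\rho d_2+d_4,\quad \tau=c(z-by+2ac).$$

\begin{theorem}\label{equiv}
Over any field, $\CH_G^*(CG(\OO))$ is the ring
$$\ZZ[a,b,c,y,z]/\langle ay-8c,\ y^2-4z,\ az-2cy,\ c(a^2-4b+y),\ \epsilon\tau\rangle ,$$
where $\epsilon=1$ in characteristic two and $\epsilon=2$ otherwise. Its torsion subgroup is zero in the first case, and $\tau\,\FF_2[b,c,z]$ in the second.
\end{theorem}

Finally, knowing the Chow ring over all fields allows us to find the motive. Let $\cR$ be the Rost motive of the norm form of $O$ \cite{rost}. It becomes $\ZZ\oplus\ZZ(3)$ when $O$ splits.

\begin{theorem}\label{motive}
For any octonion algebra over any field, there is an isomorphism of integral Chow motives
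$$M(CG(O))\simeq\bigoplus_{i\in\{0,2,3,4,5,6,8\}}\ZZ(i)\ \oplus\ \bigoplus_{j=1}^4\cR(j).$$
It is obtained by twisting from an isomorphism of $G$-equivariant motives.
\end{theorem}

Since \cite{man}, the quantum cohomology of the complex Cayley Grassmannian has been computed by Benedetti and Manivel \cite{bm}, and its derived category by Guseva \cite{gus}, who makes use of quadric bundles over it. Marth, Xiong and Zainoulline \cite{mxz} consider its non split forms in characteristic zero, and relate their equivariant motives to that of a hyperplane section of a flag variety. To our knowledge, the Chow ring of the non split forms, the integral $G$-equivariant ring and the above decomposition are new.

Several ingredients come from elsewhere. The subalgebras of octonion algebras over fields were classified by Knarr and Stroppel \cite{ks}; what we need in addition is the scheme structure. The ternary quadratic form attached to a subalgebra is the one from the theory of quaternion rings \cite{gl,voi}. We use the stratification method, as in \cite{mv,gui}. The stabilizer of a point of the open orbit is $SO_4$, whose Chow ring is known \cite{pan,mv,kar2}. The Chow groups of the twisted flag varieties of $G_2$ go back to Rost, see also \cite{yag}. We reprove what we need of these two computations, in a form valid in all characteristics.

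\section{Subalgebras and conics}

\subsection{The split octonions}

Our reference is \cite{sv}. The split algebra $\OO$ over $\ZZ$ has a basis $e$, $\bar e=1-e$, $x_{\pm1}$, $x_{\pm2}$, $x_{\pm3}$. The non zero products of basis vectors are
\begin{gather*}
e^2=e,\quad \bar e^2=\bar e,\quad ex_i=x_i\bar e=x_i,\quad \bar ex_{-i}=x_{-i}e=x_{-i},\\
x_ix_{-i}=e,\quad x_{-i}x_i=\bar e,\quad x_ix_j=-x_jx_i=x_{-k},\quad x_{-j}x_{-i}=-x_{-i}x_{-j}=x_k,
\end{gather*}
for $(i,j,k)$ a cyclic permutation of $(1,2,3)$. An octonion algebra is a form of $\OO$ for the \'etale topology. We write $t$ for the trace, $n$ for the norm and $n(u,v)$ for its polar form, which is non degenerate. Then $t(uv)=n(u,\bar v)$ and
\begin{equation}\label{id}
u^2=t(u)u-n(u),\qquad \bar u(vp)+\bar v(up)=n(u,v)p.
\end{equation}
Two elements $u,v$ generate an associative subalgebra, spanned by $1,u,v,uv$.

The group $G=Aut(\OO)$ is split of type $G_2$. Over a field it is transitive on the idempotents other than $0$ and $1$. The stabilizer of $e$ is $SL_3$, acting on $L^+=\langle x_1,x_2,x_3\rangle$ and dually on $L^-=\langle x_{-1},x_{-2},x_{-3}\rangle$. Let $T$ be its diagonal torus. The weights $\alpha,\beta,\gamma$ of $x_1,x_2,x_3$ add up to zero.

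\subsection{Smoothness}

Let $V=\OO/\langle 1\rangle$, and let $X=CG(\OO)\subset\Gr(3,V)$. This scheme represents the unital subalgebras which are locally direct summands of rank four. Let $\cA$ be the universal subalgebra, $U=\cA/\langle 1\rangle$ and $W=\cA^\perp$.

On $\Pi=\Gr(2,U)=\PP(\wedge^2U)$, with tautological subbundle $U_2$, multiplication induces a map $\wedge^2U_2\rightarrow U/U_2$. This is a section of $\cO(2)\otimes\det U$, that is, a quadratic form
$$f:\wedge^2U\rightarrow\wedge^3U,\qquad f(u\wedge v)=u\wedge v\wedge uv.$$

\begin{lemma}\label{fixed}
Over an algebraically closed field, $T$ has $15$ fixed points in $X$. They are the conjugates under the Weyl group of
$$A_0=\langle e,\bar e,x_1,x_{-1}\rangle,\quad A_1=\langle e,\bar e,x_1,x_{-2}\rangle,\quad A_2=\langle 1,x_1,x_2,x_{-3}\rangle .$$
The form $f$ is non zero at every point of $X$.
\end{lemma}

{\it Proof.}
A $T$-stable subalgebra containing $e$ contains two of the $x_{\pm i}$, whose indices must have opposite signs. This gives nine points. One that does not contain $e$ contains three of the $x_{\pm i}$. Two of them have indices of the same sign, and the third is then their product up to sign. This gives six points.

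The algebras $A_0,A_1,A_2$ have the basis $1,u,v,uv$ for, respectively,
\begin{equation}\label{pairs}
(u,v)=(e,x_1+x_{-1}),\quad (e,x_1+x_{-2}),\quad (x_1,x_2).
\end{equation}
So the closed $T$-stable subset where $f=0$ has no fixed point. By Borel's theorem it is empty.
$\Box$

\medskip
Let $\Omega\subset\OO\times\OO$ be the open subscheme where $1,u,v,uv$ are independent. Sending $(u,v)$ to the span of these four vectors identifies $\Omega$ with an open subscheme of the total space of $\cA\oplus\cA$. By the lemma, $\Omega\rightarrow X$ is surjective. It is smooth of relative dimension eight. Hence $X$ is smooth over $\ZZ$, with geometrically irreducible fibers of dimension $16-8=8$.

\subsection{The three orbits}

From now on we work over a field $k$. Let $X^\sharp\rightarrow X$ be the $GL_3$-torsor of bases $(e_1,e_2,e_3)$ of $U$, and $\cF$ the variety of non zero quadratic forms $\wedge^2k^3\rightarrow\wedge^3k^3$. The form $f$ defines a morphism $\varphi:X^\sharp\rightarrow\cF$, which is $G$-invariant and $GL_3$-equivariant.

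\begin{proposition}\label{conic}
The morphism $\varphi$ is smooth. For every field $K\supset k$ and every $f\in\cF(K)$, the fiber $\varphi^{-1}(f)$ has the form $G_K/H_f$. If the conic $f=0$ is singular, the group scheme $H_f$ is unipotent.
\end{proposition}

{\it Proof.}
Let $\cF_1$ be the affine hyperplane $f(e_1\wedge e_2)=e_1\wedge e_2\wedge e_3$. It meets every orbit of $GL_3(K)$ in $\cF(K)$. Over $\cF_1$, the vectors $e_1,e_2$ have unique lifts $u,v$ such that $p=uv$ lifts $e_3$. Therefore $\varphi^{-1}(\cF_1)=\Omega$. Modulo scalars we have
$$up=t(u)p-n(u)v,\quad pv=t(v)p-n(v)u,\quad vp=t(p)v+n(v)u.$$
Evaluate $f$ on $u\wedge v$, $u\wedge p$, $p\wedge v$, $u\wedge(v+p)$, $(u+p)\wedge v$ and $(u+v)\wedge p$. The result is
$$f(\xi_0\,u\wedge v+\xi_1\,u\wedge p+\xi_2\,p\wedge v)=n(\xi_0+\xi_1u+\xi_2\bar v)\;u\wedge v\wedge p .$$
So $\Omega\rightarrow\cF_1$ is given by the five functions $t(u),n(u),t(v),n(v),t(uv)$. It is smooth because $1,u,\bar v$ are independent and the polar form is non degenerate. The scalars of $GL_3$ act on $\cF$ with weight $-1$, hence transversally to $\cF_1$. Thus $\varphi$ is smooth. The pairs
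$$u=t_1e+x_1-n_1x_{-1},\qquad v=t_2e+x_2-n_2x_{-2}+sx_{-1}$$
belong to $\Omega$, and the five functions take on them the values $t_1$, $n_1$, $t_2$, $n_2$, $t_1t_2+s$. So every fiber has a rational point.

It remains to prove transitivity and unipotence, and we may assume $K$ algebraically closed. The pairs \eqref{pairs} give the forms $\xi_0^2+\xi_0\xi_1-\xi_2^2$, $\xi_0^2+\xi_0\xi_1$ and $\xi_0^2$. These represent the three orbits of $GL_3$ in $\cF$. Let $(u,v)\in\Omega$ lie over one of them.

In the first two cases $u$ is an idempotent, and we can suppose $u=e$. Then $v=v^++v^-$ with $v^\pm\in L^\pm$ both non zero. Their pairing is $1$ in the first case and $0$ in the second. In each case $SL_3$ is transitive on such pairs. In the second case the stabilizer is the unitriangular subgroup.

In the third case $u^2=v^2=0$ and $p=uv=-vu$, so $up=vp=0$. Choose $\omega$ orthogonal to $u$ and $v$, with $n(\omega,p)=-1$. Then $\omega p$ has trace one and norm zero, so we can suppose $\omega p=e$. By \eqref{id} we get $ue=ve=0$. Having trace zero, $u$ and $v$ lie in $L^+$, and $SL_3$ moves them to $x_1,x_2$. Let $I=\langle x_1,x_2,x_{-3}\rangle$. The stabilizer of $(x_1,x_2)$ preserves the flag $A_2\subset I^\perp\subset\OO$. It acts trivially on $A_2$ and on $\OO/I^\perp=I^*$. Since $G\subset SL(\OO)$, it also acts trivially on the line $I^\perp/A_2$. So it is unipotent.
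$\Box$

\medskip
{\it Proof of Theorem \ref{geom}.}
The first assertion is local for the \'etale topology and was proved above. By the proposition, the orbits correspond to smooth conics, pairs of lines and double lines. They have codimensions $0$, $1$ and $3$.

Write $\OO=A_0\oplus A_0\omega$, where $A_0\simeq M_2$ and $\omega=x_2+x_{-2}$. Over any ring, an automorphism preserving $A_0$ amounts to an automorphism of $A_0$ together with an element $p$ of $A_0$ of norm one, the image of $\omega$ being $p\omega$ (see \cite[\S 2.1]{sv}). So the stabilizer of $A_0$ is
\begin{equation}\label{stab}
H=\{(g,g')\in GL_2\times GL_2,\ \det g=\det g'\}/\GG_m .
\end{equation}
It acts on $A_0$ by conjugation by $g$, and on $A_0^\perp\simeq M_2$ by $p\mapsto g'pg^{-1}$. This is the subgroup of type $A_1\tilde A_1$, which is spherical in every characteristic by \cite[Theorem 4.3]{bru}; see also \cite{kr}.
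$\Box$

\section{The equivariant Chow ring}

\subsection{Standard tools}\label{tools}

We use the following facts from \cite{eg,bri1}. Let $Z$ be a smooth projective $G$-variety with finitely many $T$-fixed points, all rational. It is cellular by the Bia{\l}ynicki-Birula theorem. So $\CH(Z)$ is free, is unchanged by field extensions, and satisfies Poincar\'e duality and the K\"unneth formula. The ring $\CH_T(Z)$ is free over $\ZZ[\alpha,\beta]$, and its restriction to the fixed points is injective.

Let $P_1$ and $P_2$ be the maximal parabolic subgroups stabilizing $\langle x_1\rangle$ and $N=\langle x_1,x_{-2}\rangle$. They contain a common Borel subgroup $B$. The variety $Q=G/P_1$ is the five dimensional quadric $t=n=0$, and $Y=G/P_2$ is the adjoint variety. Both Levi subgroups are $GL_2$. Hence $G/B$ is the projectivization of an equivariant rank two bundle on $Q$, and also of one on $Y$. Moreover
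$$\CH_G(G/P_i\times Z)=\CH_{GL_2}(Z)$$
injects into $\CH_T(Z)$ and surjects onto $\CH(Z)$. The Weyl invariant
$$q=\alpha^2+\alpha\beta+\beta^2$$
defines a class in $\CH^2_G(G/P_i)$. We have $\CH_G(Q)=\ZZ[h,q]$, where $h=-\alpha$ is the hyperplane class. The restriction to $T$ of the total Chern class of $\OO$ is $1-2q+q^2-(\alpha\beta\gamma)^2$.

The next lemma is well known. It follows from the localization sequence by noetherian induction on the base.

\begin{lemma}\label{fib}
Let $g:Z\rightarrow Z'$ be a flat morphism of varieties, and $\zeta_i$ operational classes on $Z$. Suppose that, for every scheme point of $Z'$, the $\zeta_i$ generate the Chow groups of the fiber in codimension at most $d$. Then $\CH(Z)=\sum_i\zeta_i\cap g^*\CH(Z')$ in codimension at most $d$.
\end{lemma}

\subsection{Localization}

Let $\res:\CH_G(X)\rightarrow\ZZ[\alpha,\beta]^3$ be the restriction to the $T$-fixed points $A_0,A_1,A_2$. Put $w=c_4(W)$ and $r=q+\rho\in\CH^2_T(X)$. The classes $y$ and $z$ restrict to $2r$ and $r^2$. The weights of $U$ and $W$ give the following values.

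\begin{center}
\begin{tabular}{c|ccccc}
 & $a$ & $b$ & $c$ & $r$ & $w$\\ \hline
$A_0$ & $0$ & $-\alpha^2$ & $0$ & $q-3\alpha^2$ & $\beta^2\gamma^2$\\
$A_1$ & $\beta-\alpha$ & $-\alpha\beta$ & $0$ & $0$ & $\alpha\beta\gamma^2$\\
$A_2$ & $2\gamma$ & $\alpha\beta+\gamma^2$ & $\alpha\beta\gamma$ & $2\alpha\beta$ & $0$
\end{tabular}
\end{center}

By Weyl symmetry, an identity between these classes which holds on the three rows holds in $\CH_T(X)$. We get in this way
\begin{gather}
ar=4c,\qquad \theta=qa,\qquad c(a^2-4b+2r)=0,\label{loc1}\\
w=(r-2b)^2-a^2b+2ac,\qquad d_6=b(r-2b)^2-(ab-c)^2.\label{loc2}
\end{gather}
The kernels of the three maps $\QQ[a,b,r]\rightarrow\QQ[\alpha,\beta]$ are generated by $a$, by $r$ and by $a^2-4b+2r$. So the image of $\res\otimes\QQ$ contains $\QQ[a,b,r]/\langle ar(a^2-4b+2r)\rangle$, whose Hilbert series is
\begin{equation}\label{hilb}
\frac{1-s^5}{(1-s)(1-s^2)^2}=1+s+3s^2+3s^3+6s^4+5s^5+\cdots
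\end{equation}

\subsection{Generators}

Let $X_0=G/H$ be the open orbit. We call its complement the boundary.

\begin{lemma}\label{boundary}
Every class in $\CH_G(X)$ supported on the boundary is an integral polynomial in $a,b,c$.
\end{lemma}

{\it Proof.}
Let $\Delta\subset\cF$ be the hypersurface of singular conics. Choose open subsets $E,E'$ of representations of $G$ and $GL_3$, with free actions and complements of large codimension. Then $\varphi$ induces a smooth morphism
$$(\varphi^{-1}(\Delta)\times E\times E')/(G\times GL_3)\longrightarrow(\Delta\times E')/GL_3 .$$
A point of the target with residue field $K$ lifts to a $K$-point of $\Delta\times E'$. By Proposition \ref{conic}, the fiber over it is $E_K/H_f$ with $H_f$ unipotent.

Embed $H_f$ in a group $\mathcal U$ of unitriangular matrices. Then $\CH(BH_f)=\CH_{\mathcal U}(\mathcal U/H_f)=\CH(\mathcal U/H_f)=\ZZ$. Indeed, by a theorem of Rosenlicht, a variety homogeneous under a split unipotent group is an affine space, over any field \cite{bri2}. Lemma \ref{fib} now shows that every equivariant class on $\varphi^{-1}(\Delta)$ is pulled back from $\Delta$. Its direct image in $\CH_{G\times GL_3}(X^\sharp)=\CH_G(X)$ is therefore pulled back from $\CH_{GL_3}(\cF)$. As $\cF$ is open in a representation, this ring is generated by $a,b,c$.
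$\Box$

\begin{lemma}\label{open}
The group $\CH_G(X_0)=\CH(BH)$ is generated by the monomials in $b,c,w$ and the classes $yb^iw^j$.
\end{lemma}

{\it Proof.}
We use \eqref{stab}. We have $\CH(BH)/\langle w\rangle=\CH_H(M_2-\{0\})$, and we stratify $M_2-\{0\}$ by the rank.

The normal subgroup $SL_2=\{(1,g')\}$ acts freely on the invertible matrices, with quotient $\GG_m$. The group $H/SL_2=PGL_2$ acts trivially on this quotient. So the equivariant Chow ring of the open stratum is $\CH(BPGL_2)$. Now $PGL_2=Aut(A_0)$ is the stabilizer in $GL(A_0/\langle 1\rangle)$ of the form $f$: since the scalars act with weight $-1$, that stabilizer is the automorphism group of the smooth conic. The orbit of $f$ is open in a representation. Hence $\CH(BPGL_2)$ is generated by $a=0$, $b$ and $c$.

The matrices of rank one form a single orbit. The stabilizer is $\GG_m\ltimes\GG_a^2$, and $\GG_m$ maps isomorphically to a maximal torus of $PGL_2$. So the equivariant Chow ring of this stratum is $\ZZ[\eta]$, where $\eta$ is the pull-back of $c_1(T_{\PP^1})$ by the map sending a matrix to its kernel. On this stratum $b=-\eta^2$. If $\iota$ is its inclusion, the image of $\iota_*$ is thus generated over $\ZZ[b]$ by $\iota_*1$ and $\iota_*\eta$. The first class vanishes, being the divisor of the invariant function $\det$.

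After restriction to $T$, the class $\iota_*\eta$ is the sum of the classes of the two planes lying over the fixed points of $\PP^1$. They have opposite sets of weights, which together are $\pm\beta,\pm\gamma$. So $\iota_*\eta$ restricts to $\pm2\beta\gamma$. The group $\CH^2(BH)$ is generated by $b$ and $\iota_*\eta$, hence injects into $\CH^2(BT)$. The table then gives $\iota_*\eta=\pm(y-4b)$. We conclude by induction on the degree.
$\Box$

\subsection{Relations}

{\it Proof of Theorem \ref{equiv}.}
By the two lemmas, $\CH_G(X)$ is generated as a ring by $a,b,c,y,w$. In degrees at most five it is generated as a group by $y$, $by$, $w$ and the monomials in $a,b,c$. The numbers of these generators are $1,1,3,3,6,5$. Comparing with \eqref{hilb}, we see that $\res$ is injective in degrees at most five. So \eqref{loc1} and \eqref{loc2} give the first four relations of the theorem, as well as
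$$w=z-2by+4b^2-a^2b+2ac .$$
In particular $a,b,c,y,z$ generate the ring, and $cw=\tau$. The exact sequence $0\rightarrow W\rightarrow\OO\rightarrow\cA^*\rightarrow0$ gives $cw=d_7$. Since $\OO$ is self-dual, $2d_7=0$. In characteristic two the filtration $\langle1\rangle\subset\ker t\subset\OO$ has two trivial factors, so $d_7=0$.

Let $S$ be the ring in the statement. We have obtained a surjection $S\rightarrow\CH_G(X)$. We claim that $S'=S/\langle\tau\rangle$ is torsion free. The first two relations give $4\tau=yc(a^2-4b+y)$, so
$$S'[1/2]=\ZZ[1/2][a,b,y]/\langle ay(a^2-4b+y)\rangle .$$
This is a free $\ZZ[1/2]$-module with Hilbert series \eqref{hilb}. Modulo two we have $ay=y^2=az=0$, $cy=ca^2$ and $cz=cby$. So $S'/2$ is spanned over $\FF_2[b]$ by
$$a^i\ (i\ge1),\qquad z^j,\ yz^j\ (j\ge0),\qquad c^j,\ ac^j,\ a^2c^j\ (j\ge1).$$
Its Hilbert series is therefore bounded by
$$\frac1{1-s^2}\Big(\frac{s}{1-s}+\frac1{1-s^2}+\frac{s^3}{1-s}\Big),$$
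which equals \eqref{hilb}. The claim follows. Hence $\res$ is injective on $S'$, and the kernel of $S\rightarrow\CH_G(X)$ lies in $\tau S$. This settles the case of characteristic two.

In the other characteristics, we have in $S$
$$a\tau=2c^2(a^2-4b+y)=0,\qquad y\tau=zc(a^2-4b+y)=0 .$$
So $\tau S$ is spanned over $\FF_2$ by the elements $\tau b^ic^jz^l=b^ic^{j+1}w^{l+1}$. A Cayley--Dickson basis makes $\OO$ the regular representation of a subgroup $\Gamma=(\ZZ/2)^3$ of $G$. We have $\CH(B\Gamma)/2=\FF_2[s_1,s_2,s_3]$. The characters $0,s_1,s_2,s_1+s_2$ span a subalgebra, which is a $\Gamma$-fixed point of $X$. There $b,c,w$ restrict to
$$s_1^2+s_1s_2+s_2^2,\qquad s_1s_2(s_1+s_2),\qquad s_3(s_3+s_1)(s_3+s_2)(s_3+s_1+s_2).$$
These polynomials are algebraically independent. So the elements spanning $\tau S$ are linearly independent over $\FF_2$ in $\CH_G(X)$.
$\Box$

\medskip
Note that $\res$ is injective in degree six as well. In particular \eqref{loc2} yields
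\begin{equation}\label{d6}
d_6=b(z-2by+4b^2)-(ab-c)^2 .
\end{equation}

\section{The Chow ring}

An octonion algebra $O$ over $k$ defines a $G$-torsor, and hence a twisted form $Z_O$ of each quasi-projective $G$-variety $Z$. We have $X_O=CG(O)$. There is a map $\CH_G(Z)\rightarrow\CH(Z_O)$, compatible with products, pull-backs and direct images. We call a class {\it equivariant} if it is in the image. This map kills the $d_i$ for $i>0$, so it sends $y$ to $2\rho$ and $z$ to $\rho^2$. Theorem \ref{equiv}, together with $d_7=\tau$ and \eqref{d6}, shows that the equivariant classes on $X_O$ are the polynomials in $a,b,c$, and that
\begin{equation}\label{rel}
\begin{gathered}
2\theta=(a^2+b)\theta=c(a^2-2b)=c(b^2-2ac)=0,\\
b(a^2-b)^2=(ab-c)^2.
\end{gathered}
\end{equation}

\subsection{The split algebra}

The group $\CH(X)$ is free of rank $15$ by Lemma \ref{fixed}. So $\theta=0$ and $4c=a(3b-a^2)$. Substituting in \eqref{rel} we get the two relations of \eqref{rat}. The first one is $a(a^2-2b)(a^2-3b)$. Modulo its three factors the second one becomes $16b^3$, $-2b^3$ and $16b^3$. Thus, over $\QQ$ and over $\FF_p$ for $p$ odd, they define a complete intersection of length $15$ with socle in degree eight. Since $a^8\ne0$ on $X$, we conclude that $\CH(X)\otimes\QQ$ is the ring \eqref{rat}.

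The degree of $X$ is $182$ by \cite{man} and flatness over $\ZZ$. The relations give the other intersection numbers:
\begin{center}
\begin{tabular}{cccccccccc}
$a^8$ & $a^6b$ & $a^4b^2$ & $a^2b^3$ & $b^4$ & $a^5c$ & $a^3bc$ & $ab^2c$ & $a^2c^2$ & $bc^2$\\ \hline
$182$ & $82$ & $38$ & $18$ & $9$ & $16$ & $8$ & $4$ & $2$ & $1$
\end{tabular}
\end{center}

The missing generator, and later the missing relation, come from the resolution of the boundary used in \cite{man}. The plane $N$ is a square zero ideal of the algebra $N^\perp$. So every four dimensional space between $\langle 1,N\rangle$ and $N^\perp$ is a subalgebra, and not a quaternion algebra. This gives a morphism, defined over $\ZZ$,
$$j:\Sigma=\PP(N^\perp/\langle1,N\rangle)\longrightarrow X$$
from a $\PP^2$-bundle over $Y$ onto the boundary. There is a single point over $A_1$, because $N$ is the set of nilpotent elements of $A_1$.

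Let $\ell=c_1(N^*)=\beta-\alpha\in\CH^1_G(Y)$. Let $l\in\CH^3(Q)$ be the class of a plane, so that $h^3=2l$. In $\CH_G(G/B)=\ZZ[\alpha,\beta]$ we have $\ell^3\equiv h^3+\beta q$ modulo two. Moreover $q=0$ in $\CH(G/B)$, of which $\CH(Y)$ is a direct summand. Hence
\begin{equation}\label{half}
\ell^3=2l'\ \mbox{ with } l'\in\CH^3(Y),\ \mbox{ and $l'-l$ is equivariant on $G/B$.}
\end{equation}

\begin{lemma}\label{push}
There is an odd integer $\nu$ such that, in $\CH_G(X)$,
$$j_*1=a,\qquad j_*(\ell^3)=a(a^3+\nu c),\qquad j_*(q\ell^3)=\theta(a^3+\nu c).$$
\end{lemma}

{\it Proof.}
The class $j_*1$ is a multiple of $a$. The coefficient $\deg(j^*a^7)/182$ does not depend on the field. In characteristic zero, $j$ is birational onto the boundary. Since $\varphi$ is smooth, the reduced boundary is the divisor of the discriminant of $f$, a section of $\det U^*$. So $j_*1=a$.

By Lemma \ref{boundary}, $j_*(\ell^3)$ is an integral combination of $a^4,a^2b,b^2,ac$. At the point over $A_1$ the classes $\ell$ and $a$ have the same restriction. By localization, $j_*(\ell^3)$ and $a^3j_*1=a^4$ agree at $A_1$. There $c=0$ while $a,b$ are algebraically independent. Therefore $j_*(\ell^3)=a^4+\nu ac$ for some integer $\nu$. By \eqref{half} this class is divisible by two in $\CH(X)$. Its square has degree $182+32\nu+2\nu^2$, which must be divisible by four, so $\nu$ is odd. The last formula follows from $\theta=qa$ and the injectivity of $\res$ in degree six.
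$\Box$

\medskip
In $\CH(X)$ we have $2j_*l'=3a^2b+(\nu-4)ac$. So $m=b^2-a(ab-c)/2$ is an integral class, which differs from $j_*l'$ by an integral polynomial in $a,b,c$. Let $C\subset\CH(X)$ be the ring of these polynomials. The next statement completes the proof of Theorem \ref{main}(2).

\begin{proposition}\label{basis}
A basis of $\CH(X)$ is given by the classes
\begin{gather*}
(t_0,t_2,t_3,t_4,t_5,t_6,t_8)=(1,\ b,\ c,\ b^2,\ bc,\ c^2,\ bc^2),\\
(\lambda_1,\ldots,\lambda_4)=(a,\ a^2,\ ab,\ ac),\qquad(\mu_1,\ldots,\mu_4)=(m,\ am,\ bm,\ cm).
\end{gather*}
A basis of $C$ is given by the $t_i$, the $\lambda_i$ and the $2\mu_i$.
\end{proposition}

{\it Proof.}
The intersection numbers of $m$ with $a^4,a^2b,b^2,ac,m$ are $5,3,2,1,1$. Both $bc^2$ and $a\cdot cm$ have degree one. The intersection matrices of $(a^2,b)$ with $(bm,c^2)$, of $(ab,c)$ with $(am,bc)$, and of $(m,b^2,ac)$ with itself are
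$$\begin{pmatrix}3&2\\2&1\end{pmatrix},\qquad\begin{pmatrix}3&4\\1&1\end{pmatrix},\qquad\begin{pmatrix}1&2&1\\2&9&4\\1&4&2\end{pmatrix}.$$
They are unimodular, which proves the first assertion. By the table, every element of $aC$ has even degree. But $a^{5-i}\mu_i$ has odd degree, so $\mu_i\notin C$. This proves the second assertion.
$\Box$

\subsection{The anisotropic quadric}

We first recall the Rost correspondence. There is an equivariant class in $\CH^3(Q\times Q)$ restricting to $l$ on $\{\mathrm{pt}\}\times Q$. Subtracting monomials in $h\times1$ and $1\times h$, we can make it equal to $1\times l$ or to $l\times1+1\times l$. Restriction to the diagonal excludes the first case, because $l$ is not equivariant. So we can fix
$$\kappa\in\CH^3_G(Q\times Q)\quad\mbox{lifting}\quad l\times1+1\times l .$$

Suppose now that $O$ is a division algebra, so that the smooth quadric $Q_O$ is anisotropic. We use three known facts, valid in every characteristic.
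\begin{itemize}
\item Every zero-cycle on $Q_O$ has even degree (Springer's theorem \cite{ekm}).
\item The groups $\CH^i(Q_O)$ are torsion free for $i=0,1,5$ (\cite[Proposition 2.6]{kar1}, \cite[Proposition 2.4]{hls}).
\item The torsion subgroup of $\CH^2(Q_O)$ has order at most two (\cite[Theorem 6.1]{kar1}, \cite[Theorem 5.3]{hls}).
\end{itemize}

\begin{lemma}\label{quadric}
The ring $\CH(Q_O)$ is generated by $h$ and $q$. We have $2q=q^2=0$ and $q\ne0$.
\end{lemma}

{\it Proof.}
The relations come from $2q=-d_2$ and $q^2=d_4$. By Springer's theorem, $h$ generates the ring modulo torsion.

The representation $L^+$ of the Levi subgroup of $P_1$ defines a bundle $\mathcal L$ on $Q_O$, with Chern classes $0$, $-q$ and $qh-h^3$. Suppose $q=0$. Then $[\mathcal L]-3$ lies in the third step of the filtration of $K_0(Q_O)$ by codimension of support, and so $c_3(\mathcal L)$ is divisible by two. Both assertions follow from Riemann--Roch without denominators \cite[\S 15.3]{ful}. Then $h^5$ is twice a zero-cycle of degree one, a contradiction. So $q\neq 0$, and $q$ generates the torsion of $\CH^2(Q_O)$.

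Apply Lemma \ref{fib} to the first projection of $Q_O\times Q_O$, whose fibers are split. The class of the diagonal can be written
$$\sum_{i=0}^2p_i\times h^i+\kappa\cdot\sum_{i=0}^2p'_i\times h^i,\qquad p'_i\in\CH^{2-i}(Q_O).$$
For a torsion class $\sigma$ of codimension $d$, this gives $\sigma=\sum_ih^i\kappa_*(p'_i\sigma)$. The torsion classes $p'_i\sigma$ and $\kappa_*(p'_i\sigma)$ have codimensions $d-i+2$ and $d-i$. One of them vanishes unless $d-i=2$. Hence $\sigma$ is zero or $qh^{d-2}$.
$\Box$

\subsection{Division algebras}

\begin{proposition}\label{onto}
If $O$ is a division algebra, $\CH(X_O)$ is generated by $a,b,c$.
\end{proposition}

{\it Proof.}
We must show that all classes are equivariant. The direct image from the $\PP^2$-bundle $\Pi_O$ to $X_O$ is surjective, so it suffices to treat $\Pi_O$.

Let $E\subset\Pi$ be the conic bundle $f=0$. Outside $E$, a subalgebra is determined by the plane $\langle u,v\rangle$, being spanned by $1,u,v,uv$. So $\Pi_O-E_O$ is an open subscheme of the ordinary Grassmannian $\Gr(2,O/\langle1\rangle)$. Its Chow ring is generated by the Chern classes of $U_2$, which extend to equivariant classes on $\Pi_O$. It remains to treat $E_O$.

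The variety $E$ is smooth, because $\varphi$ and the universal conic over $\cF$ are smooth. It has finitely many $T$-fixed points, all rational, because the weights of $V$ are distinct. The fiber of $Q_O\times E_O\rightarrow Q_O$ over a point with residue field $K$ is $E_K$. By \S\ref{tools}, its Chow group is generated by restrictions of equivariant classes. Lemmas \ref{fib} and \ref{quadric} show that all classes on $Q_O\times E_O$ are equivariant.

A point of $E_O$ with residue field $K$ gives a three dimensional associative subalgebra $\langle1,u,v\rangle$ of $O_K$. If $O_K$ were a division algebra, this would be a vector space over the quadratic field $K[u]$, which is absurd. So $O_K$ is split and $Q_O$ has a $K$-point. Thus every subvariety of $E_O$ is the birational image of a subvariety of $Q_O\times E_O$. All classes on $E_O$ are therefore equivariant.
$\Box$

\begin{lemma}\label{torsion}
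If $O$ is a division algebra, then $(a^3+c)\theta=0$ and $a^3\theta\ne0$ in $\CH(X_O)$.
\end{lemma}

{\it Proof.}
Since $(G/B)_O$ is a projective bundle over $Y_O$ and over $Q_O$, the group $\CH_0(Y_O)\simeq\CH_0(Q_O)$ is torsion free. So $q\ell^3=0$ on $Y_O$. Lemma \ref{push} and $2\theta=0$ give $(a^3+c)\theta=0$.

Choose $\tilde m\in\CH^4_G(Q\times X)$ restricting to $m$ on the fibers of the projection $\mathrm{pr}$ to $Q$. The identity $\theta=qa$ of \eqref{loc1} holds in $\CH_G(Q\times X)$, hence on $Q_O\times X_O$. Therefore
$$\mathrm{pr}_*(\tilde m\,a^3\theta)=\deg(ma^4)\,q=5q=q\ne0.\qquad\Box$$

\medskip
{\it Proof of Theorem \ref{main}(1).}
Let $D$ be the ring in the statement. By \eqref{rel}, Proposition \ref{onto} and Lemma \ref{torsion}, it surjects onto $\CH(X_O)$.

Consider $D'=D/\langle\theta\rangle$. For an odd prime $p$, the ring $D'/p$ is a quotient of the complete intersection of length $15$ met above. For $p=2$, putting $s=a^2+b$, we find
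$$D'/2=\FF_2[a,s,c]/\langle as,\ a^2c,\ s^2c,\ c^2+s^3+a^6\rangle .$$
Here $a^8=s^5=0$, so this ring is spanned by the $15$ elements $1,a,\ldots,a^7$, $s,\ldots,s^4$, $c,ac,sc$. On the other hand $D'$ maps onto $C$, which has rank $15$. Since its graded pieces are finitely generated, $D'$ is isomorphic to $C$. Extending scalars to split $O$, we see that the kernel of $D\rightarrow\CH(X_O)$ lies in $\theta D$, which is the torsion subgroup of $D$.

In $D$ we have $2\theta=0$, $b\theta=a^2\theta$ and $c\theta=a^3\theta$. Using $a^2c=2bc$ we also get
$$a^4\theta=ac\theta=-2c(b^2-2ac)=0 .$$
So $\theta D$ is spanned over $\FF_2$ by $\theta,a\theta,a^2\theta,a^3\theta$. These have distinct degrees, and are non zero in $\CH(X_O)$ by Lemma \ref{torsion}.
$\Box$

\section{The motive}

\subsection{The decomposition}

We work with $G$-equivariant Chow motives, whose morphisms are classes in $\CH_G(Z\times Z')$. Our convention is covariant, with $M(\PP^1)=\ZZ\oplus\ZZ(1)$. Twisting by $O$ is a functor to ordinary Chow motives.

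Consider an endomorphism of a sum of twists of $\ZZ$ and $M_G(Q)$ which vanishes when we forget $G$. It is nilpotent. Indeed, over $T$ these motives are sums of Tate motives and the endomorphism is strictly triangular, so some power of it vanishes over $T$. Restriction to $T$ is injective on $\CH_G(Q)$ and $\CH_G(Q\times Q)$. So this power only has components between twists of $\ZZ$, given by classes of positive degree, and is itself nilpotent.

In particular the projector $l\times h^2+1\times\mathrm{pt}$, which is the image of $\kappa\cdot(1\times h^2)$, lifts to an equivariant projector $\pi$ of $Q$. Let $\cR_G=(Q,\pi)$. Its twist by $O$ is the Rost motive $\cR$.

If $O$ is a division algebra, $\CH(\cR)$ has non zero torsion. To see this, note that $q\times1=1\times q$ in the torsion free ring $\CH_G(Q\times Q)$. So on $Q_O$ we have $\pi_*(qh^2)=q\,\pi_*(h^2)=qh^2$, since $q^2=0$. This class is non zero because $\kappa_*(qh^2)=q$.

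\begin{lemma}\label{corr}
Let $(t_i^*,\lambda_i^*,\mu_i^*)$ be the basis Poincar\'e dual to that of Proposition \ref{basis}. The classes $t_i^*$ are equivariant on $X$. The classes
$$l\times\lambda_i+1\times\mu_i\quad\mbox{and}\quad l\times\mu_i^*+1\times\lambda_i^*$$
are equivariant on $Q\times X$.
\end{lemma}

{\it Proof.}
By \eqref{half} and the existence of $\kappa$, the class $l\times1+1\times l'$ is equivariant on $Q\times G/B$. By the projective bundle formula it is so on $Q\times Y$. Pull it back to $Q\times\Sigma$ and push it to $Q\times X$. By Lemma \ref{push}, $l\times a+1\times m$ is equivariant. Multiplying by $1,a,b,c$ gives the first family.

Multiplying by $h^3\times1$ shows that $h^3\times m$ is equivariant. Hence so is $l\times2\xi=h^3\times\xi$ for every $\xi\in\CH(X)$. In the first family we may thus change $\lambda_i$ by an element of $2\CH(X)$, and $\mu_i$ by an element of $C$.

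Recall that $C$ contains $2\CH(X)$. Modulo two it has codimension four, and its orthogonal is spanned by the $\mu_i^*$. This orthogonal contains the $\lambda_i$, since the elements of $aC$ have even degree. So $\mu_i^*\equiv\lambda_{5-i}$ modulo two, and $C$ consists of the classes having even intersection with all the $\lambda_i$. It follows that $t_i^*\in C$ and $\lambda_i^*\notin C$. Thus $\lambda_i^*-\mu_{5-i}\in C$, which gives the second family.
$\Box$

\medskip
{\it Proof of Theorem \ref{motive}.}
Let $M$ be the right hand side of the statement, with $\cR_G$ in place of $\cR$. The correspondence $l\times\lambda_i+1\times\mu_i$ sends $h^2$ to $\lambda_i$ and the point class to $\mu_i$. The correspondence
$$(\mu_i^*\times l+\lambda_i^*\times1)\cdot(1\times h^2)$$
from $X$ to $Q$ sends them back, and kills the other basis vectors. By Lemma \ref{corr} these correspondences lift to morphisms between $\cR_G(5-i)$ and $M_G(X)$. Together with lifts of the $t_i$ and $t_i^*$, they define morphisms $M\rightarrow M_G(X)\rightarrow M$, which are inverse to each other once $G$ is forgotten. By nilpotence their composition is invertible. So $M_G(X)\simeq M\oplus M'$, where $M'=(X,\pi')$ for some equivariant projector $\pi'$.

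Let $O$ be an octonion algebra over any extension of $k$. Then $\CH(M'_O)$ has rank zero. If $O$ is split, $\CH(X_O)$ is torsion free. Otherwise its torsion has order $16$ by Theorem \ref{main}, and each of the four Rost summands contributes non zero torsion. In both cases $\CH(M'_O)=0$.

We conclude with Rost's nilpotence argument \cite{rost}. Let $E$ be a free open subset of a representation of $G$, with complement of large codimension. The projector $\pi'$ acts by zero on the Chow groups of all the fibers of the first projection
$$(X\times X\times E)/G\rightarrow(X\times E)/G .$$
By localization, it sends a class supported over a subvariety of the base to one supported over a proper closed subset of that subvariety. So a power of $\pi'$ kills the class of the diagonal. This means that $\pi'=0$.
$\Box$

\subsection{Concluding remarks}

Being equivariant, the decomposition of Theorem \ref{motive} also holds for the relative motive of $CG(O)$, when $O$ is an octonion algebra over a smooth variety.

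For a division algebra, setting $2=a=0$ in Theorem \ref{main} leaves the ring $\FF_2[b,c]/\langle b^3+c^2,b^2c\rangle$, whose basis $t_i$ accounts for the seven Tate motives. This is the ring that Borel and Hirzebruch \cite{bh} found for the cohomology modulo two of the compact manifold $G_2/SO_4$, the set of real points of $CG(O)$ for the real division octonions.

\end{document}
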